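\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}

\newtheorem{thm}{Theorem}[section]
\newtheorem{sthm}{Theorem}[subsection]
\newtheorem{prop}[sthm]{Proposition}
\newtheorem{lem}[sthm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[sthm]{Definition}
\newtheorem{rem}[sthm]{Remark}

\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\I}{\mathscr{I}}
\newcommand{\Rc}{\mathscr{R}}
\newcommand{\Lc}{\mathscr{L}}
\newcommand{\Fc}{\mathscr{F}}
\newcommand{\Oc}{\mathscr{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gm}{\mathbb{G}_m}
\newcommand{\ga}{\mathbb{G}_a}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Spec}{Spec}
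\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tr}{Tr}

\title{Wild inertia and the Picard functor\\ of a regular algebraic stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an analogue of Minkowski's theorem for regular algebraic stacks with finite inertia in mixed characteristic. The wild part of the stabilizers, infinitesimal ones included, is bounded in terms of the dimension, the multiplicity of $p$ and the order of the generic stabilizer. It is trivial when $p$ is large. For instance, a smooth stack of relative dimension $n$ over $\Z$ with finite inertia and trivial generic stabilizer is tame at every prime $p>4n+7$. We deduce a uniform comparison between the Picard functor of a stack and that of its coarse space.
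\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the difference between an algebraic stack of mixed characteristic and its coarse moduli space, and in particular between their Picard functors. We show that for regular stacks the wild part of this difference is bounded by numerical invariants.

Let $\X$ be an algebraic stack with finite inertia and $\pi:\X\to X$ its coarse moduli space \cite{KM}. Brochard \cite{Br} constructed the identity component $\Pic^0_{\X/S}$ of the Picard functor of a stack and studied its geometry. He computed that for root gerbes and smooth twisted curves it is the identity component attached to the coarse space. These stacks are \emph{tame}, which means that $\pi_*$ is exact on quasi-coherent sheaves. For tame stacks the comparison with $X$ is well understood.

\begin{thm}[Abramovich--Olsson--Vistoli \cite{AOV}, 3.2, 3.3; Alper \cite{Al}, 10.3]\label{known}
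The stack $\X$ is tame if and only if its geometric stabilizers are linearly reductive. In that case the formation of $X$ commutes with base change, and an invertible sheaf descends to $X$ if and only if the stabilizers act trivially on its fibres.
\end{thm}

In characteristic $p$, a finite group scheme is linearly reductive when its identity component is of multiplicative type and its number of geometric components is prime to $p$. Over a field, smoothness puts no limit on how badly this can fail, even for curves. Over $\Z$ there are wild smooth stacks too, starting with $\overline{\mathscr M}_{1,1}$ at $2$ and $3$. We ask how wild a smooth, or regular, stack over $\Z$ can be.

In the next two statements, $\X$ is a connected regular algebraic stack with finite inertia, flat and of finite type over $\Z$. We write $N$ for its absolute dimension and $g$ for the order of its generic stabilizer. Let $x$ be a closed point of characteristic $p$, with geometric stabilizer $G_x$, and let $e$ be the order of vanishing of the function $p$ at $x$. If $\X$ is smooth over a ring of integers, $e$ is the ramification index of the base.

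\begin{thm}\label{tame}
If $p\nmid g$ and $p>(4N+2)e+1$, then $G_x$ is linearly reductive.
\end{thm}

There are wild examples with $g=1$ and $p=Ne+1$, so the threshold is correct up to a constant factor. For the remaining primes we prove a uniform bound.

\begin{thm}\label{bounded}
There is an integer $M(N,e,g)\geq 1$, depending on nothing else, such that $G_x$ contains a connected diagonalizable subgroup whose index has $p$-part dividing $M(N,e,g)$. If $G_x$ is \'etale, the $p$-part of its order is at most $g\cdot Q(N,e)$, where
$$Q(N,e)=\bigl(18Ne\log_2(9Ne)\bigr)^N .$$
\end{thm}

The exponent $N$ in $Q(N,e)$ cannot be lowered. For non-reduced stabilizers our proof uses compactness arguments and does not give a value for $M(N,e,g)$.

It follows that a single integer kills all the higher direct images $R^i\pi_*\Fc$, after any base change (Theorem \ref{almost}). For Picard functors we obtain the following.

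\begin{thm}\label{picard}
Let $n,d,g$ be given. There is an integer $M\ge1$, each prime factor of which divides $g$ or is at most $(4n+6)d+1$, with the following properties. Let $F$ be a number field of degree $d$ and $S$ a nonempty open subscheme of $\Spec\Oc_F$. Let $\X$ be a connected algebraic stack with finite inertia, smooth and proper of relative dimension $n$ over $S$, whose generic stabilizer has order $g$.
\begin{itemize}
\item[(i)] Over $S[1/M]$ the stack $\X$ is tame, and $\Pic_{X/S}\to\Pic_{\X/S}$ is an open immersion.
\item[(ii)] Let $T$ be an $S$-scheme and $\Lc$ an invertible sheaf on $\X_T$ which is algebraically equivalent to zero on the geometric fibres. Then $\Lc^{\otimes M}$ descends to the coarse space of $\X_T$.
\item[(iii)] Suppose that $S=\Spec\Oc_F$ and that $\X$ is a Deligne--Mumford stack. Then the order of every stabilizer of $\X$, in every characteristic, divides $M$. The conclusion of {\rm(ii)} holds for all invertible sheaves.
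\end{itemize}
\end{thm}

Part (iii) is a counterpart, for all such stacks at once, of the fact that the twelfth power of every invertible sheaf on $\overline{\mathscr M}_{1,1}$ comes from the $j$-line.

The model for these results is Minkowski's bound for the finite subgroups of $\GL_n(\Z)$, together with its extensions by Schur and Serre \cite{Se}. Non-linear versions are known for polynomial automorphisms \cite{Ab}, and for actions on projective varieties in terms of Chern numbers \cite{Ha}. Bell, Ghioca and Tucker \cite[\S3]{BGT} bound torsion groups of automorphisms of schemes over $p$-adic integers, by constants that depend on the finite residue field. For curves, automorphisms of order $p$ and their lifts to characteristic zero were studied by Green and Matignon \cite{GM} and by Bertin and M\'ezard \cite{BM}. Raynaud \cite{Ra} showed that small ramification prevents wild behaviour of Picard schemes.

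For a constant group of order $p$, an inequality of the kind in Theorem \ref{tame} comes from the binomial expansion of $\sigma^p-1$, as in Minkowski's lemma. Two further difficulties arise here. First, the bounds must not depend on the residue field, although the $p$-subgroups of $\GL_N(\overline{\mathbb F}_p)$ have unbounded order. Second, a stabilizer may be infinitesimal and non-solvable, and it need not lift to characteristic zero or act on a chart. We do not know of earlier bounds in that generality.

The proof goes as follows. In Section 2 we cover $\X$, locally, by a regular scheme which is finite flat of degree $|G_x|$. We also use a weighted deformation to the normal cone, which replaces $G_x$ by the stabilizer of a normal vector. At the generic point of the special fibre of this deformation, the cover becomes an extension of discrete valuation rings. An estimate for its different bounds the kernel of $G_x$ on the semisimplified normal space (Section 3). In Section 4 we apply this bound to stabilizers of suitable normal vectors and obtain Theorems \ref{tame} and \ref{bounded}. Section 5 treats the Picard functor, and Section 6 gives examples.

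Some of the tools are borrowed. Slicing a smooth chart is the method of \cite{KM} and \cite{KV}. Shrinking stabilizers by blowing up is the idea of \cite{RY}. For weighted Rees algebras see \cite{QR}. The projection argument in \ref{large} is the classical proof of the Jacobson--Morozov theorem for completely reducible Lie algebras \cite[III.11]{Ja}. A theorem of Deligne \cite{De} makes it available for group schemes.

\medskip
\noindent{\sc Infinitesimal groups}

The passage from unipotent subgroups to diagonalizable ones uses a statement about infinitesimal subgroups of $\GL_N$ that has nothing to do with stacks. It is proved in the appendix.

\subsection*{Conventions}
General facts on algebraic stacks and residual gerbes are taken from \cite{St}. We use the Keel--Mori theorem in the following form \cite[6.12]{Ry}. A stack with finite inertia and of finite type over a noetherian ring has a coarse space of finite type over that ring. The morphism to it is a proper universal homeomorphism with finite diagonal, and its formation commutes with flat base change.

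The order of a function at a point of a regular stack is its order in the local ring of a smooth chart at any point above it. For a finite group scheme $G$ over a field we write $|G|$ for its order, $G^0$ for its identity component, and $G[j]$ for the kernel of the iterated Frobenius morphism $\Fr^j$. Over an algebraically closed field $k$ we have $G=G^0\rtimes G(k)$, and $G^0$ is diagonalizable if it contains no copy of $\alpha_p$ \cite[IV, \S3, 3.7]{DG}.

\section{Germs of regular stacks}

\subsection{Regular slices}

\begin{defi}
A \emph{local stack} is a regular algebraic stack $\X$ with finite inertia, flat over $\Z$, which is of finite type over its coarse space $\Spec B$, where $B$ is a strictly henselian noetherian local ring of residue characteristic $p>0$.
\end{defi}

A local stack is connected, hence irreducible, and $B$ is a normal domain. The generic fibre is a gerbe over the fraction field of $B$, and we write $g$ for the order of its stabilizer. The reduced closed substack $\G$ supported at the closed point is a gerbe over a field $\kappa$. This field is finite and purely inseparable over the residue field of $B$, so it is separably closed. We write $\I$ for the ideal of $\G$, $N$ for its codimension, $G$ for its stabilizer, and $e$ for the order of $p$ along it.

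If $\kappa$ is algebraically closed, we denote it by $k$ and call $\X$ a \emph{germ}. Then $\G=\mathrm BG$, and the \emph{normal space} $V=(\I/\I^2)^\vee$ is a representation of $G$ of dimension $N$. We say that a germ is \emph{of type} $(N_0,e_0,g_0)$ if $N\le N_0$, $e\le e_0$ and $g\mid g_0$.

Let $\Y$ be a regular stack with finite inertia, flat over $\Z$ and of finite type over a noetherian ring, and let $y$ be a point of positive characteristic. The base change of $\Y$ to the strict henselization of its coarse space at $y$ is a local stack, which we call the \emph{localization} at $y$. It is a germ if the residue field of $y$ is perfect. This applies to the closed points in Theorems \ref{tame} and \ref{bounded}, so it is enough to prove these theorems for germs.

Let $\X$ be a local stack, and let $U\to\X$ be a smooth morphism from an affine scheme such that $U_0=U\times_\X\G$ is nonempty. A gerbe is smooth over its base. Hence $U_0$ is smooth over $\kappa$ and has $\kappa$-points.

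\begin{lem}\label{slice}
Let $u\in U_0(\kappa)$, and let $y_1,\dots,y_r\in\Oc(U)$ induce a regular system of parameters of $\Oc_{U_0,u}$. Put $A=\Oc_{U,u}/(y_1,\dots,y_r)$ and $Z=\Spec A$. Then $Z$ is regular of dimension $N$, it is open and closed in the zero scheme of the $y_i$, and $Z\times_\X\G=\Spec\kappa$. The morphism $Z\to\X$ is finite and flat of degree $|G|$.
\end{lem}

\begin{proof}
Both $U$ and $U_0$ are regular. So $\I\Oc_{U,u}$ has $N$ generators which, together with the $y_i$, form a regular system of parameters. Thus $A$ is regular of dimension $N$ and $A/\I A=\kappa$.

The zero scheme of the $y_i$ is quasi-finite over $B$ at $u$. Since $B$ is henselian, $Z$ is open and closed in it and finite over $B$. As the diagonal of $\X$ is finite, $Z\to\X$ is finite.

The morphism $\Spec\kappa\to\G$ is flat of degree $|G|$, and the $N$ local generators of $\I$ remain a regular sequence on $Z$. By the local criterion of flatness, $Z\to\X$ is flat above $\G$. Every point of $\X$ specializes to $\G$, so it is flat everywhere, of degree $|G|$.
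\end{proof}

We call $Z$ a \emph{slice}. Put $R=Z\times_\X Z$. The scheme $R\times_\X\G=\Spec\kappa\times_\G\Spec\kappa$ is the $\kappa$-group $G$. In particular,
\begin{equation}\label{congr}
\text{the two projections } R\rightrightarrows Z \text{ agree on } R\times_\X\G .
\end{equation}

\subsection{Two ways of shrinking the stabilizer}

In this subsection $\X$ is a germ.

\begin{lem}\label{etale}
Let $P$ be a subgroup of $G(k)$. There is a germ $\X'$ with stabilizer $G^0\rtimes P$ which is finite \'etale over $\X$. It is of the same type as $\X$.
\end{lem}

\begin{proof}
Choose a slice $Z$. The schemes $R$ and $R\times_ZR$ are finite over the henselian scheme $Z$, so their connected components are indexed by $G(k)$ and $G(k)^2$. Hence the union $R_P$ of the components indexed by $P$ is an open and closed subgroupoid of $R$.

Put $\X'=[Z/R_P]$. The morphism $\X'\to\X$ is representable, and its diagonal is an open and closed immersion. It is finite and flat because $Z\to\X$ is. So it is finite \'etale. Its fibre over $\G$ is $\mathrm B(G^0\rtimes P)$, and its generic stabilizer is a subgroup of that of $\X$.
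\end{proof}

The second construction depends on a filtration of $V^\vee=\I/\I^2$ by $G$-submodules, with $m\ge1$ steps. We index it as
$$V^\vee=\Phi_m\supset\Phi_{m+1}\supset\dots\supset\Phi_{2m}=0,$$
and put $\gr V=\bigoplus_a(\Phi_a/\Phi_{a+1})^\vee$. Let $\I_a\subset\I$ be the inverse image of $\Phi_a$. Let $\Rc$ be the $\Oc_\X[s]$-subalgebra of $\Oc_\X[s,s^{-1}]$ generated by the $\I_a\,s^{-a}$ for $m\le a<2m$, and put $\Y=\Spec\Rc$.

The stack $\Y$ is affine and of finite type over $\X$, so it has finite inertia. It contains $\X\times\gm$ as a schematically dense open substack. So it is flat over $\Z$ and its generic stabilizer has order $g$.

\begin{lem}\label{rees}
\begin{itemize}
\item[(i)] The stack $\Y$ is regular, and the divisor $\E=\{s=0\}$ is $[\gr V/G]$.
\item[(ii)] The order $E$ of $p$ along $\E$ satisfies $1\le E\le(2m-1)e$.
\item[(iii)] Let $v\in(\gr V)(k)$. The localization of $\Y$ at $v$ is a germ of type $(N+1,\,2(2m-1)e,\,g)$. Its stabilizer is the scheme-theoretic stabilizer $G_v$.
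\end{itemize}
\end{lem}

\begin{proof}
(i) Locally on a smooth chart, choose generators $t_1,\dots,t_N$ of $\I$ adapted to the filtration, with weights $w_i\in[m,2m-1]$. Then $\Rc$ is generated by $s$ and the elements $T_i=t_is^{-w_i}$. In $\Oc[s,T_1,\dots,T_N]$ the sequence $s,\,t_1-s^{w_1}T_1,\dots,t_N-s^{w_N}T_N$ is regular. Hence $s$ is not a zero divisor modulo the $t_i-s^{w_i}T_i$, and
$$\Rc=\Oc[s,T_1,\dots,T_N]/(t_i-s^{w_i}T_i),\qquad \Rc/s\Rc=(\Oc/\I)[T_1,\dots,T_N].$$
So the natural map $\mathrm{Sym}\bigl(\bigoplus\Phi_a/\Phi_{a+1}\bigr)\to\Rc/s\Rc$ is an isomorphism. The Cartier divisor $\E$ and its complement are regular, so $\Y$ is regular.

(ii) If $p\in s^a\Rc$, then $p$ lies in the ideal generated by the monomials in the $t_i$ of weight at least $a$. These have degree at least $a/(2m-1)$, so $a\le(2m-1)e$. Also $E\geq1$, since $p\in\I\subset s\Rc$.

(iii) Write $p=s^Ef$. The restriction of $f$ to $\E$ is a nonzero invariant polynomial on $\gr V$, homogeneous of weight $E$. Its degree is at most $E$, so it vanishes to order at most $E$ at $v$. Orders can only increase under the pull-back along $\gr V\to\Y$. Hence $f$ has order at most $E$ at the point $v$ of $\Y$. Since $s$ has order $1$, the order of $p$ is at most $2E$. The other assertions follow from (i).
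\end{proof}

\section{The action on the normal space}

\subsection{A lemma on discrete valuation rings}

\begin{lem}\label{dvr}
Let $B\subset A$ be a finite extension of strictly henselian discrete valuation rings of mixed characteristic $(0,p)$, with a common uniformizer $s$. Let $K\subset L$ be the fraction fields. Normalize the valuation $\mathrm v$ of $\overline L$ by $\mathrm v(s)=1$, and put $E=\mathrm v(p)$. Assume that
$$\mathrm v(\sigma a-a)\geq1\quad\text{for all } a\in A \text{ and all } K\text{-embeddings }\sigma:L\to\overline L .$$
Then $q=[L:K]$ is a power $p^\nu$ of $p$, and:
\begin{itemize}
\item[(i)] if $q>1$, then $p-1\le E$;
\item[(ii)] if the $B$-algebra $A$ is generated by $N$ elements, then $q\le\binom{N+E\nu}{N}$.
\end{itemize}
\end{lem}

\begin{proof}
The integer $q$ is the degree of the residue extension, which is purely inseparable.

(i) Take a Galois closure of $L/K$. Its wild inertia group $P$ is a $p$-group, whose fixed field is $K_1=K(s^{1/r})$ for some $r$ prime to $p$. The field $L_1=LK_1$ has degree $q$ over $K_1$, so it corresponds to a proper subgroup of $P$. Such a subgroup is strictly contained in its normalizer. Hence $L_1$ has a $K_1$-automorphism $\sigma$ of order $p$.

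Put $\delta=\sigma-1$. Every $b\in L_1$ can be written $\sum_{0\le i<r}b_is^{i/r}$ with $b_i\in L$, and $\mathrm v(b)$ is the least valuation of the terms. Since $\sigma$ fixes $s^{1/r}$, the hypothesis gives $\mathrm v(\delta b)\ge\mathrm v(b)+1$. Take $b\neq0$ in the image of $\delta$. The relation $(1+\delta)^p=1$ gives
$$pb+\sum_{1<j<p}\binom pj\delta^{j-1}b+\delta^{p-1}b=0 .$$
The middle terms have valuation greater than $\mathrm v(pb)$. So $E+\mathrm v(b)=\mathrm v(\delta^{p-1}b)\geq\mathrm v(b)+p-1$.

(ii) Let $s^cA$ be the different of $A/B$. Then $\Tr(A)\subset s^cB$. Since $\Tr(1)=q$, we get $c\le E\nu$.

Let $\overline A$ be the valuation ring of $\overline L$, and put $\Pi=\prod_\sigma\overline A$, the product being over the $q$ embeddings. Let $\Lambda$ be the image of $\overline A\otimes_BA$ in $\Pi$. Let $(b_i)$ be a $B$-basis of $A$, and let $(b_i^*)$ be the dual basis of $s^{-c}A$ for the trace form. The sum $\sum_i\tau(b_i^*)\sigma(b_i)$ equals $1$ if $\sigma=\tau$ and $0$ otherwise. Hence $s^c\Pi\subset\Lambda$.

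Let $a_1,\dots,a_N$ generate $A$, and put $\varphi_i=(\sigma a_i-a_i)_\sigma\in\Lambda$. The $\overline A$-module $\Lambda$ is spanned by the monomials in the $\varphi_i$. By hypothesis $\varphi_i\in s\Pi$, so the monomials of degree greater than $c$ lie in $s^{c+1}\Pi\subset s\Lambda$. By Nakayama's lemma, $\Lambda$ is spanned by the $\binom{N+c}{N}$ monomials of degree at most $c$. It is free of rank $q$, which gives the bound.
\end{proof}

\subsection{The kernel of the semisimplified action}

For a germ $\X$, let $G^\flat$ be the kernel of the action of $G$ on the direct sum of the composition factors of $V$.

\begin{prop}\label{kernel}
Let $\X$ be a germ of type $(N,e,g)$. Then $|G^\flat|$ divides $gq$, where $q$ is a power of $p$ and $q\le Q(N,e)$. If $p>(2N-1)e+1$, then $|G^\flat|$ divides $g$.
\end{prop}

\begin{proof}
We may assume that $N$, $e$ and $g$ are the exact invariants of $\X$. Apply Lemma \ref{rees} to a composition series of $V^\vee$. Then $m\le N$, so $E\le(2N-1)e$.

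Let $\eta$ be the generic point of $\E$, and let $\Y_\eta$ be the localization of $\Y$ at $\eta$. The group $G^\flat$ acts trivially on $\gr V$. So it is contained in the stabilizer $G_\eta$, and $|G^\flat|$ divides $|G_\eta|$.

Let $\Spec B$ be the coarse space of $\Y_\eta$, and let $Z=\Spec A$ be a slice. The ideal of the closed point of $\Y_\eta$ is generated by $s$, and $s\in B$. By Lemma \ref{slice}, $A$ is a discrete valuation ring with uniformizer $s$. It is finite over the normal ring $B$, so $B$ is also a discrete valuation ring with uniformizer $s$. Let $K\subset L$ be the fraction fields and put $q=[L:K]$.

The generic fibre of $\Y_\eta$ is a gerbe over $K$ with stabilizer of order $g$. Hence the generic fibre of $R=Z\times_{\Y_\eta}Z$ is finite \'etale of degree $g$ over $\Spec(L\otimes_KL)$. Comparing degrees over $Z$ gives
$$|G_\eta|=gq .$$
Moreover, every $K$-embedding $\sigma:L\to\overline L$ comes from an $\overline L$-point of $R$ whose two projections are the inclusion and $\sigma$. Since $R$ is finite over $Z$, this point extends to the valuation ring of $\overline L$. By \eqref{congr} we get $\sigma a\equiv a$ modulo $s$ for all $a\in A$. So Lemma \ref{dvr} applies. Its first part shows that $q=1$ if $p-1>(2N-1)e$.

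The residue field of $A$ is a separable closure of the function field of $(\gr V)/G$. That function field is finitely generated of transcendence degree $N$ over $k$. So the residue field of $A$ has a $p$-basis with $N$ elements. It is finite and purely inseparable over the residue field of $B$, so lifts of these elements generate the $B$-algebra $A$. If $q=p^\nu>1$, the second part of Lemma \ref{dvr} gives
$$q\le\binom{N+2Ne\nu}{N}\le\bigl(3(1+2e\nu)\bigr)^N\le(9e\nu)^N .$$
Put $z=q^{1/N}$ and $b=9Ne$. Since $\nu\le N\log_2z$, we have $z\le b\log_2z$. The function $z/\log_2z$ is increasing for $z\geq 3$, and it is at least $b$ at $z=2b\log_2b$. Hence $z\le2b\log_2b$, that is, $q\le Q(N,e)$.
\end{proof}

\section{The stabilizers}

\subsection{Large characteristic}\label{large}

We use the following theorem, which does not assume that the group is smooth.

\begin{sthm}[Deligne \cite{De}]\label{deligne}
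Let $H$ be an affine group scheme over an algebraically closed field of characteristic $p$. Let $V_1,\dots,V_r$ be semisimple representations of $H$ with $\sum(\dim V_i-1)<p$. Then $V_1\otimes\dots\otimes V_r$ is semisimple.
\end{sthm}

\begin{proof}[Proof of Theorem \ref{tame}]
Let $\X$ be a germ of type $(N,e,g)$, with $p\nmid g$ and $p>(4N+2)e+1$. By Lemma \ref{etale} applied to a Sylow subgroup, we may assume that $P=G(k)$ is a $p$-group. We must show that $G^0$ is diagonalizable and that $P=1$. By Proposition \ref{kernel}, $G^\flat$ has order prime to $p$.

\medskip\noindent\emph{The group $G^0$ is diagonalizable.}
Suppose that $G$ contains $\alpha_p$, and let $\xi$ generate its Lie algebra. This subgroup is not contained in $G^\flat$, so $\xi$ acts on $V$ by a nonzero nilpotent operator. Let $j$ be the largest integer with $\xi^jV\ne0$, so that $1\le j\le N-1$. Choose a nonzero vector $v\in\xi^jV$. Since $\xi v=0$, the stabilizer $H=G_v$ contains $\alpha_p$.

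By Lemma \ref{rees} with $m=1$, the group $H$ is the stabilizer of a germ of type $(N+1,2e,g)$. We have $p>(2N+1)\cdot2e+1$. So by Proposition \ref{kernel}, $H$ has a semisimple representation $V'$ of dimension at most $N+1$ whose kernel has order prime to $p$. In particular $\Lie H$ is an $H$-submodule of $\End V'$. Since $2N<p$, Theorem \ref{deligne} shows that $\End V'$ is semisimple. Hence there is an $H$-equivariant projection $\End V'\to\Lie H$. It commutes with $\mathrm{ad}\,\xi$.

There is an element $y\in\End V'$ such that $[[\xi,y],\xi]=2\xi$. Indeed, on a Jordan block with basis $b_0,\dots,b_{l-1}$ and $\xi b_i=b_{i+1}$, take $yb_i=i(l-i)b_{i-1}$. After applying the projection we may assume that $y\in\Lie H$. Put $h=[\xi,y]\in\Lie H$, so that $[h,\xi]=2\xi$.

We now let these elements act on the original space $V$, where $\xi^{j+1}=0$. We get
$$0=[\xi^{j+1},y]=\sum_{a=0}^j\xi^ah\,\xi^{j-a}=(j+1)(h-j)\,\xi^j .$$
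So $(j+1)(h-j)v=0$. But $hv=0$, because $H$ fixes $v$. Therefore $p$ divides $j(j+1)$, which is impossible since $1\le j<j+1\le N<p$.

\medskip\noindent\emph{The group $P$ is trivial.}
The $p$-group $P$ permutes the weights of $G^0$ on $V$. There are fewer than $p$ of them, so it fixes each one. In a composition factor of $V$, every nonzero weight space is therefore $P$-stable and contains a nonzero $P$-fixed vector. This vector spans a $G$-submodule, hence the whole composition factor. Thus $P\subset G^\flat$, and $P=1$.
\end{proof}

\subsection{Arbitrary characteristic}

For small $p$ there is no analogue of Theorem \ref{deligne}. Instead we repeat the passage to the stabilizer of a vector, and use a well-founded invariant to show that the process stops. Note first that, by Proposition \ref{kernel}, a germ of type $(N,e,g)$ satisfies
\begin{equation}\label{lie}
\dim\Lie G\le N^2+\log_p\bigl(g\,Q(N,e)\bigr).
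\end{equation}

\begin{prop}\label{unip}
Fix $p$ and a type $(N,e,g)$. The unipotent subgroup schemes of the stabilizers of the germs of this type and of residue characteristic $p$ have bounded order.
\end{prop}

\begin{proof}
For a finite group scheme $G$ and $j\geq0$, put $d_j(G)=\log_p|G[j+1]/G[j]|$. We have $d_0(G)=\dim\Lie G$. Frobenius embeds $G[j+2]/G[j+1]$ into a twist of $G[j+1]/G[j]$, so the sequence $d_j(G)$ is non-increasing. If $H\subset G$, then $d_j(H)\le d_j(G)$ for all $j$.

Call a sequence of germs $\X_i$ of residue characteristic $p$, with stabilizers $G_i$, \emph{bad} if it has the following three properties.
\begin{itemize}
\item[a)] The $\X_i$ are of a common type, and each $G_i(k_i)$ is a $p$-group.
\item[b)] There are unipotent subgroups $U_i\subset G_i$ with $|U_i|\to\infty$.
\item[c)] For each $j$, the integer $d_j(G_i)$ takes a constant value $d_j$ for large $i$.
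\end{itemize}
We call $(d_j)_{j\geq 0}$ the \emph{profile} of the sequence. By \eqref{lie} and a diagonal argument, a sequence satisfying a) and b) has a bad subsequence. Suppose that the proposition is false. By Lemma \ref{etale}, applied to the groups $U_i(k_i)$, bad sequences exist.

Order the profiles componentwise. A profile is determined by the ideal of $\Q[\mathsf x,\mathsf y]$ generated by the monomials $\mathsf x^j\mathsf y^{d_j}$, and smaller profiles give larger ideals. So there is a bad sequence whose profile is minimal among all bad sequences, of all types. Take such a sequence, and let $(N,e,g)$ now denote its type. Fix $j$ with $p^j>g\,Q(N,e)$.

We claim that $G_i[j]\subset G_i^\flat$ for large $i$. Suppose not. After passing to a subsequence, each normal space $V_i$ has a composition factor $S_i$ on which $G_i[j]$ acts nontrivially. Since $G_i[j]$ is normal and $S_i$ is simple, $G_i[j]$ fixes no nonzero vector of $S_i$. On the other hand, the unipotent group $U_i$ fixes a nonzero vector $v_i\in S_i$. So the stabilizer $H_i$ of $v_i$ contains $U_i$ and does not contain $G_i[j]$.

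By Lemma \ref{rees}, applied to a composition series, $H_i$ is the stabilizer of a germ of type $(N+1,4Ne,g)$. A subsequence of these germs is bad. Its profile is at most $(d_j)$, and it is different from $(d_j)$ because $|H_i[j]|<|G_i[j]|$. This contradicts minimality and proves the claim.

For large $i$, Proposition \ref{kernel} now gives $|G_i[j]|<p^j$. This forces $d_{j-1}(G_i)=0$, so $G_i^0=G_i[j]\subset G_i^\flat$. The composition factors of $V_i$ are then simple representations of the $p$-group $G_i/G_i^0$, so they are trivial. Hence $G_i=G_i^\flat$ has order at most $g\,Q(N,e)$, which contradicts b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
Consider germs of type $(N,e,g)$. Suppose first that $G$ is \'etale. By Lemma \ref{etale} we may replace it by a Sylow $p$-subgroup. Then $G=G^\flat$, and Proposition \ref{kernel} gives $|G|\le g\,Q(N,e)$.

In general, if $p\nmid g$ and $p>(4N+2)e+1$, then by Theorem \ref{tame} the group $G^0$ is diagonalizable of index prime to $p$. So we may fix one of the finitely many remaining primes. Below, ``bounded'' means bounded in terms of $p,N,e,g$.

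A Sylow $p$-subgroup of $G(k)$ is unipotent, so its order is bounded by Proposition \ref{unip}. It remains to find a diagonalizable subgroup of bounded index in $G^0$.

Put $C=G^0\cap G^\flat$ and $\overline G=G^0/C\subset\GL_N$. Both $|C|$ and $\dim\Lie G$ are bounded. Let $\overline U\subset\overline G$ be unipotent. By Lemma \ref{frob}, its inverse image in $G^0$ has a unipotent subgroup of bounded index. So $|\overline U|$ is bounded, by Proposition \ref{unip}.

By Proposition \ref{group} there is a bounded $j$ such that $\overline G/\overline G[j]$ is diagonalizable. Since $|\overline G[j]|\le p^{jN^2}$, the group $G^0$ has a normal subgroup of bounded order with diagonalizable quotient. A second use of Lemma \ref{frob} gives a diagonalizable subgroup of bounded index in $G^0$.
\end{proof}

\begin{rem}\label{choice}
The proof gives an integer $M(N,e,g)$ that works for all germs of type $(N,e,g)$, and each of whose prime factors divides $g$ or is at most $(4N+2)e+1$. We fix such a choice.
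\end{rem}

\section{Comparison with the coarse space}

\subsection{Cohomology and descent of invertible sheaves}

\begin{lem}\label{cover}
Let $\X$ be a germ with coarse space $\Spec B$, and let $D\subset G^0$ be a diagonalizable subgroup. Let $D_B$ be the diagonalizable $B$-group with the same characters. There is a finite $B$-scheme $Z$ with an action of $D_B$, and a finite flat morphism $[Z/D_B]\to\X$ of degree $[G:D]$.
\end{lem}

\begin{proof}
Take a slice $Z_1\to\X$. The direct image of $\Oc_{Z_1}$ is a vector bundle of rank $r=|G|$. Since $Z_1$ is a scheme, all stabilizers act faithfully on the fibres of this bundle. So its frame bundle $U$ is an algebraic space, and $\X=[U/\GL_r]$. The affine scheme $U\times_\X Z_1$ is finite and surjective over $U$. Hence $U$ is affine, by Chevalley's theorem \cite[III.4.1]{Kn}.

Choose a $k$-point $u$ of $U$ over $\G$ corresponding to a frame of eigenvectors for $D$. Then $D$ lies in the diagonal torus of $\GL_{r,k}$, and it lifts to a subgroup $D_B$ of the diagonal torus of $\GL_{r,B}$. The action of $D_B$ grades $\Oc(U)$, and the ideal of $u$ is homogeneous. So we can choose the functions $y_i$ of Lemma \ref{slice} to be homogeneous.

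Their zero scheme is stable under $D_B$. So is its connected component $Z$, because $D_B\times_BZ$ is connected. We obtain a representable separated morphism $[Z/D_B]\to\X$. Its composite with the finite flat cover $Z\to[Z/D_B]$, of degree $|D|$, is finite flat of degree $|G|$. The lemma follows.
\end{proof}

\begin{sthm}\label{almost}
Let $\X$ be a connected regular stack with finite inertia, flat and of finite type over $\Z$, of dimension $N$, with generic stabilizer of order $g$. Assume that every prime number has order at most $e$ at every closed point, and put $M=M(N,e,g)$. Let $X'\to X$ be any morphism of algebraic spaces, and let $\pi':\X'\to X'$ be the base change of $\pi$.
\begin{itemize}
\item[(i)] For every quasi-coherent sheaf $\Fc$ on $\X'$ and every $i>0$, the sheaf $R^i\pi'_*\Fc$ is killed by $M$.
\item[(ii)] Let $\Lc$ be an invertible sheaf on $\X'$ such that the stabilizers act trivially on its geometric fibres. Then $\Lc^{\otimes M}$ is trivial \'etale locally on $X'$. Hence it descends to the coarse space of $\X'$.
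\end{itemize}
\end{sthm}

\begin{proof}
We may assume that $X'$ is the spectrum of a strictly henselian local ring. The image of its closed point specializes to a closed point $x$ of $X$, of characteristic $p$ say. So $X'\to X$ factors through the strict henselization at $x$.

By Theorem \ref{bounded} and Lemma \ref{cover}, there is a finite flat morphism $f:\W=[Z'/D]\to\X'$, with $Z'$ finite over $X'$ and $D$ diagonalizable. Its degree is $\delta_1\delta_2$, where $\delta_1\mid M$ and $\delta_2$ is prime to $p$. In particular $\delta_2$ is invertible on $X'$. The global sections functor is exact on quasi-coherent sheaves on $\W$.

(i) Multiplication by $\delta_1\delta_2$ on $\Fc$ factors through $f_*f^*\Fc$, by means of the trace. This sheaf has no higher cohomology.

(ii) The stack $\W$ has finitely many closed points, and $f^*\Lc$ is trivial on their residual gerbes. By exactness, trivializations on these gerbes lift to a global section, which vanishes nowhere. Taking the norm along $f$ shows that $\Lc^{\otimes\delta_1\delta_2}$ is trivial.

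So $\Lc^{\otimes\delta_1}$ comes from a $\mu_{\delta_2}$-torsor, which is finite \'etale over $\X'$. The stabilizer of the closed point acts trivially on it, and the residue field is separably closed. Hence the torsor is trivial on the residual gerbe. The stack $\X'$ is presented by a finite flat groupoid of schemes finite over the henselian scheme $X'$. Therefore a finite \'etale cover of $\X'$ is determined by its restriction to that gerbe. So the torsor is trivial, and so is $\Lc^{\otimes\delta_1}$.
\end{proof}

\subsection{Smooth stacks over rings of integers}

\begin{proof}[Proof of Theorem \ref{picard}]
The stack $\X$ is regular of dimension $n+1$, and every prime has order at most $d$ at every point. Put $M=M(n+1,d,g)$. By Remark \ref{choice}, its prime factors are as stated.

(i) At a closed point of characteristic $p\nmid M$, the stabilizer has a connected diagonalizable subgroup of index prime to $p$. So it is linearly reductive. By Lemma \ref{cover} and the trace argument above, $\pi_*$ is exact over $S[1/M]$.

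Let $T$ be an $S[1/M]$-scheme. By Theorem \ref{known}, the coarse space of $\X_T$ is $X_T$. So $\pi^*$ is fully faithful on invertible sheaves, and $\Pic_{X/S}\to\Pic_{\X/S}$ is a monomorphism over $S[1/M]$.

Let $\Lc$ be invertible on $\X_T$. By exactness of $\pi_*$, the points where the stabilizer acts nontrivially on $\Lc$ form the support of the cokernel of $\pi^*\pi_*\Lc\to\Lc$. This set is closed, and its image in $T$ is closed by properness. By Theorem \ref{known}, the complement of the image represents $T\times_{\Pic_{\X/S}}\Pic_{X/S}$. Every point of $\Pic_{\X/S}$ comes fppf locally from an invertible sheaf, so this proves (i).

(ii) A finite group scheme over an algebraically closed field has finitely many characters. So the character by which a given stabilizer acts is constant in a connected family of invertible sheaves. Hence it is trivial on a sheaf which is algebraically equivalent to zero in the sense of \cite[\S4.2]{Br}. Now apply Theorem \ref{almost} (ii).

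(iii) In a separated Deligne--Mumford stack, the stabilizer of a point embeds in the stabilizer of each of its specializations. So it is enough to consider a closed point $x$, of characteristic $\ell$, and to show that the order of each Sylow subgroup $P\subset G_x$ divides $M$. Let $P$ be a Sylow $p$-subgroup. If $p=\ell$, this is Theorem \ref{bounded}.

Suppose that $p\ne\ell$. \'Etale locally on $X$ we have $\X=[U/G_x]$, with $U$ smooth over $S[1/p]$. The fixed scheme $U^P$ is nonempty, and it is smooth over $S$ because $|P|$ is invertible. So $P$ embeds in the stabilizer of a point of characteristic zero. Since $\X$ is proper over $\Spec\Oc_F$, that point specializes to a closed point $z$ of characteristic $p$. Then $P$ embeds in $G_z$, and Theorem \ref{bounded} at $z$ shows that $|P|$ divides $M$.

Finally, the localization at $x$ has a slice of degree $|G_x|$. Taking norms along it, as in the proof of Theorem \ref{almost}, shows that $\Lc^{\otimes M}$ is trivial \'etale locally on $X_T$ for every $\Lc$.
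\end{proof}

\section{Some examples}

\subsection{Cyclotomic actions on projective spaces}
Let $p-1=Ne$ with $N\ge2$, and let $F$ be the subfield of degree $e$ of $\Q(\zeta_p)$. The ring $\Z[\zeta_p]$ is a projective $\Oc_F$-module of rank $N$. Multiplication by $\zeta_p$ defines a generically free action of $\Z/p\Z$ on the associated projective bundle, which has absolute dimension $N$. In characteristic $p$ the action is unipotent, so it has a fixed point. The quotient stack is therefore wild at a point where $p$ has order $e$. Hence the threshold in Theorem \ref{tame} is at most five times the best possible one for these values of $N$ and $e$.

\subsection{Infinitesimal stabilizers}
Let $E$ be an elliptic curve over an open subscheme of $\Spec\Z$, with supersingular reduction at $p$. The kernel of multiplication by $p$ acts by translation on the linear system $|p\cdot0|\simeq\PP^{p-1}$. The quotient stack is smooth and proper over the base, with finite inertia and $g=1$. In characteristic $p$ the divisor $p\cdot0$ is the Frobenius kernel $\alpha_p$, so its stabilizer contains $\alpha_p$. Thus unipotent infinitesimal stabilizers do occur over an unramified base, here with $N=p$. By Theorem \ref{tame}, when $g=e=1$ they require $N\ge(p-3)/4$.

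\subsection{The Lubin--Tate tower}
Let $A$ be the deformation ring of the one-dimensional formal group of height $N$ over $\overline{\mathbb F}_p$, with a Drinfeld structure $\phi$ of level $p^a$ \cite[\S4]{Dr}. It is regular of dimension $N$, and the images under $\phi$ of a basis of $(\Z/p^a\Z)^N$ form a regular system of parameters. The group $\GL_N(\Z/p^a\Z)$ acts faithfully on it.

Up to a unit, $[p](T)$ is the product of the $T-\phi(y)$ with $py=0$. It follows by induction that $\phi(x)$ has order $p^{jN}$ in $A$ when $x$ has order $p^{a-j}>1$ in the group. Hence $p$ has order $e=(p^N-1)p^{(a-1)N}$. The kernel of reduction to $\GL_N(\mathbb F_p)$ has order $p^{(a-1)N^2}\ge(e/p^N)^N$. Letting $a$ grow shows that the exponent $N$ in the bound $Q(N,e)$ for germs is optimal.

\subsection{Weighted projective lines and other limits of the statements}
The weighted projective stack $\PP(1,p^a)$ is smooth and proper over $\Z$ and has stabilizer $\mu_{p^a}$. So the diagonalizable subgroup in Theorem \ref{bounded} cannot be bounded, and Theorem \ref{picard} (iii) fails without the Deligne--Mumford hypothesis. The smooth stack $[\PP^1/\ga]$ over $\Z$ shows that finite inertia is needed. Over a field of characteristic $p$, the quotients of $\PP^1$ by the finite subgroups of $\ga$ show that flatness over $\Z$ is needed.

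\appendix
\section{Infinitesimal groups with small unipotent subgroups}

\subsection{From quotients to subgroups}

\begin{lem}\label{frob}
Let $G$ be an infinitesimal group over an algebraically closed field $k$ of characteristic $p$, with $\dim\Lie G\le d$. Let $C$ be a normal subgroup of order at most $p^h$. If $G/C$ is unipotent (resp.\ diagonalizable), then $G$ has a unipotent (resp.\ diagonalizable) subgroup of index at most $p^{dh}$.
\end{lem}

\begin{proof}
We have $C\subset G[h]$ and $|G[h]|\le p^{dh}$. So the image of $\Fr^h:G\to G^{(p^h)}$ is a quotient of $G/C$, and it has index at most $p^{dh}$. Since $k$ is perfect, $G^{(p^h)}$ is obtained from $G$ by an automorphism of $k$. Transport the image back to $G$.
\end{proof}

\subsection{A compactness argument}

The second step of the next proof is the argument of Chevalley and Dieudonn\'e showing that the derived group of a linear formal group is algebraic.

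\begin{prop}\label{group}
Given $p$, $N$ and $u$, there is an integer $j$ with the following property. Let $G\subset\GL_N$ be an infinitesimal subgroup over an algebraically closed field of characteristic $p$, all of whose unipotent subgroups have order at most $u$. Then $G/G[j]$ is diagonalizable.
\end{prop}

\begin{proof}
Suppose that for every $i$ there is such a group $G_i$, over a field $k_i$, with $G_i/G_i[i]$ not diagonalizable.

\medskip\noindent\emph{The limit formal group.}
Let $k$ be a nonprincipal ultraproduct of the $k_i$. It is algebraically closed. For fixed $j$, the group $G_i[j]$ is defined by a Hopf ideal in the finite-dimensional algebra of functions on $\GL_N[j]$. The ultraproduct of these ideals defines a subgroup $\Gamma_j\subset\GL_N[j]$ over $k$. For subgroups of $\GL_N[j]$, inclusions, orders, unipotence and diagonalizability of quotients are first-order conditions. Hence $\Gamma_{j+1}[j]=\Gamma_j$, and the unipotent subgroups of $\Gamma_j$ have order at most $u$.

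The $\Gamma_j$ are thus the Frobenius kernels of a closed formal subgroup $\Gamma$ of the formal completion of $\GL_N$. By the Dieudonn\'e--Cartier theorem \cite[VII$_{\rm B}$, 5.2]{SGA3}, the ring of $\Gamma$ is the tensor product of a power series ring and a truncated polynomial ring. So $\Delta=\Gamma_{\rm red}$ is a formally smooth formal subgroup, and there is an integer $j_0$ such that $\Fr^{j_0}$ maps $\Gamma$ into $\Delta^{(p^{j_0})}$.

\medskip\noindent\emph{The group $\Delta$ is commutative.}
Let $H\subset\GL_N$ be the schematic closure of the union of the $\Delta[j]$. It is a subgroup. It is smooth and connected, because its ring embeds in the ring of $\Delta$, which is a domain.

The normalizer of $\Delta[j]$ is closed and contains every $\Delta[r]$. So $\Delta[j]$ is normal in $H$. For $r\ge j$, the commutators of $\Delta[r]$ with $H[j]$ lie in $\Delta[r]\cap H[j]=\Delta[j]$. Passing to the closure again, we see that $H[j]/\Delta[j]$ is central in $H/\Delta[j]$.

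Let $H'$ be the derived group of $H$. For large $l$, the product of $l$ commutators is a surjective morphism $c:H^{2l}\to H'$. It is flat at some $k$-point $a$. The morphism $x\mapsto c(a)^{-1}c(ax)$ is then flat at the origin, so it is injective on completed local rings. By the centrality just proved, it maps $H[j]^{2l}$ into $\Delta[j]$ for every $j$. Hence the formal completion of $H'$ is contained in $\Delta$.

The group $\Delta$ does not contain $\alpha_{p^r}$ when $p^r>u$. So $H'$ does not contain $\ga$, and is therefore a torus. A normal torus in a connected group is central, so $H$ is nilpotent. Then $H'$ is unipotent, hence trivial.

\medskip\noindent\emph{Conclusion.}
The commutative group $\Delta[u+1]$ is the product of a diagonalizable group and a unipotent group. The unipotent factor has order at most $u$, so it is killed by $\Fr^u$. Since $\Delta$ is formally smooth, $\Fr^u$ maps $\Delta[u+1]$ onto a twist of $\Delta[1]$. Hence $\Delta[1]$ is diagonalizable.

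The morphism $\Fr^{j_0}$ embeds $\Gamma_{j_0+1}/\Gamma_{j_0}$ in a twist of $\Delta[1]$, so this quotient is diagonalizable. Therefore $G_i[j_0+1]/G_i[j_0]$ is diagonalizable for some $i>j_0$. This group is the Frobenius kernel of $G_i/G_i[j_0]$. So $G_i/G_i[j_0]$ contains no $\alpha_p$, and is diagonalizable. Its quotient $G_i/G_i[i]$ is then diagonalizable too, a contradiction.
\end{proof}

\end{document}
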